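\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi }
\newcommand{\En}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Global synchronization below the connectivity threshold of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Place $n$ identical Kuramoto oscillators on an \ER random graph with edge probability $p$. A connected network is called globally synchronizing if almost every initial condition leads to the all-in-phase state. Kassabov, Strogatz, and Townsend proved that this property is very likely when $p\gg\log^2(n)/n$, and later work showed that it sets in as soon as the graph is connected, at $p\sim\log(n)/n$. Must the giant component wait that long? We show that it synchronizes three times earlier, at $np=\frac13(\log n+4\log\log n)+O(1)$, at the moment when the last chain of three vertices of degree two disappears. More generally, with high probability a single structural test decides global synchrony for every component at every step of the random graph process. We also find the failure probability: for all $(1+\varepsilon)/n\le p<1$ it is asymptotic to $1-e^{-\lambda}$, where $\lambda=\frac12n^5p^4(1-p)^{3n-10}$. For example, the fraction of connected labeled graphs on $n$ vertices that are not globally synchronizing is asymptotic to $32n^5/8^n$.
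\end{abstract}

\maketitle

\begin{quotation}
Oscillators that are not linked by any path cannot synchronize, so a random network cannot be globally synchronizing while it has isolated vertices. That obstacle says nothing about the dynamics on the giant component, which contains almost all of the oscillators long before the network is connected. Here we identify what prevents the giant component from synchronizing. A chain of three oscillators with two neighbors each can hold one full twist of the phase, and in a random graph this is essentially the only way that synchrony fails. The proof rests on two estimates. The spectral norm of the centered adjacency matrix keeps the well-connected oscillators close to the mean phase, and a local analysis ties the poorly connected ones to their neighbors.
\end{quotation}

\section{Introduction}

The Kuramoto model~\cite{Kuramoto} with identical frequencies is a basic setting in which to ask how the wiring of a network governs its dynamics. It is also a test problem for gradient descent on a nonconvex landscape.~\cite{LXB} A connected network is \emph{globally synchronizing} if the phases converge to a common value from all initial conditions outside a set of measure zero. Trees and complete graphs have this property, while cycles of length five or more do not.~\cite{Wiley,Taylor} Large minimum degree is enough to guarantee it,~\cite{Taylor,LZ} and so is strong expansion,~\cite{Abdalla,McRae} but random cubic graphs were recently shown to lack it.~\cite{CGM,CS}

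For the \ER graph $G(n,p)$, Ling, Xu, and Bandeira~\cite{LXB} proved global synchrony with high probability when $p\gg\log(n)/n^{1/3}$. Kassabov, Strogatz, and Townsend~\cite{KST} lowered this to $p\gg\log^2(n)/n$. Abdalla \emph{et al.}~\cite{Abdalla} reached $p\ge(1+\varepsilon)\log(n)/n$, and McRae~\cite{McRae} gave another proof. Finally, Jain, Mizgerd, and Sawhney~\cite{JMS} showed that when edges are added one at a time in random order, the graph is globally synchronizing from the moment it becomes connected.

For the network as a whole this last threshold cannot be lowered, but only because a few isolated vertices remain until then. Each component evolves on its own, so the question that makes sense for every $p$ is which components synchronize. To our knowledge, no earlier theorem shows that the giant component synchronizes before the graph is connected. In this paper we answer the question for all $p$.

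The answer involves paths $xuvwy$ on five distinct vertices. We call such a path \emph{bare} if $u$, $v$, and $w$ have degree two. We call it a \emph{handle} if it lies on a cycle and every cycle that uses one of its four edges uses all four. A bare path that lies on a cycle is a handle. We prove that, with high probability, at every step of the random graph process \emph{a component is globally synchronizing if and only if it has no handle} (Theorem~\ref{thm:process}). Synchrony of all components is lost when the first cycle of length at least five appears, and it is regained for good when the last bare path disappears. The second transition is sharp: if
\begin{equation}
np=\tfrac13(\log n+4\log\log n)+c
\label{eq:window}
\end{equation}
with $c$ fixed, then the giant component is globally synchronizing with probability tending to $\exp(-e^{-3c}/162)$. This happens well before connectivity, so the theorem of Ref.~\onlinecite{JMS} follows. We also determine the failure probability up to a factor $1+o(1)$, however small that probability is (Theorem~\ref{thm:prob}). That refinement is of interest above the connectivity threshold too, where the explicit estimates of Ref.~\onlinecite{KST} bound it by $4/n$.

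Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A$. In a rotating frame the model reads
\begin{equation}
\frac{d\theta_j}{dt}=\sum_{k}A_{jk}\sin(\theta_k-\theta_j),\qquad 1\le j\le n.
\label{eq:model}
\end{equation}
This is the gradient flow of $\En(\theta)=\sum_{jk}(1-\cos(\theta_j-\theta_k))$, where $\sum_{jk}$ denotes a sum over edges. The Hessian $H$ of $\En$ is given by
\begin{equation}
\xi^\top H\xi=\sum_{jk}\cos(\theta_j-\theta_k)(\xi_j-\xi_k)^2 .
\label{eq:hess}
\end{equation}
We call an equilibrium \emph{semistable} if $H$ is positive semidefinite there. Every trajectory converges to an equilibrium, and for almost every initial condition the limit is semistable (see Section 1 of Ref.~\onlinecite{Abdalla}). Hence a connected graph is globally synchronizing if all its semistable equilibria are in phase.

As in Ref.~\onlinecite{KST}, we write $\Delta_A=A-pJ$, where $J$ is the matrix of ones and $p>0$ is a parameter. Norms of vectors are Euclidean and norms of matrices are spectral. ``With high probability'' means with probability tending to one as $n\to\infty$.

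\section{Overview of the proof strategy}

One direction is deterministic: a handle always carries a stable twisted state (Section~\ref{sec:handles}). Below the threshold~\eqref{eq:window}, counting arguments show that every component either has a handle or has at most one cycle, and we treat the second kind directly.

The main task is to prove synchrony near and above the threshold, where many vertices still have bounded degree. Following Ref.~\onlinecite{JMS}, we set aside a set $B$ of low-degree vertices. There the vertices of $B$ are mutually nonadjacent. Here they form clusters, but four of them are unlikely to lie close together once $np\ge\frac13\log n$.

In place of the amplification arguments of Refs.~\onlinecite{KST,Abdalla,JMS} we use a contraction argument, of the kind used for the generalized power method in phase synchronization.~\cite{Boumal,LYS} Let $g$ be the deviation of a semistable equilibrium from the all-in-phase state. A spectral estimate shows that the part of $g$ outside $B$ is a small fraction of the whole (Section~\ref{sec:order}). A local estimate shows that, unless a cluster is the middle of a bare path, $g$ on the cluster is at most a constant times $g$ on its neighbors (Section~\ref{sec:clusters}). Together these force $g=0$ (Section~\ref{sec:contraction}).

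\section{Bounds on the order parameter and on individual phases}\label{sec:order}

Let $\theta$ be a semistable equilibrium and put $z_j=e^{i\theta_j}$. The equilibrium equations and the sign of the diagonal of $H$ give
\begin{equation}
(Az)_j=r_jz_j,\qquad r_j=\sum_kA_{jk}\cos(\theta_k-\theta_j)\ge0 .
\label{eq:local}
\end{equation}
If $r_j=H_{jj}=0$, then the $j$th row of $H$ vanishes, so every edge at $j$ has cosine zero. Taking $\xi$ in~\eqref{eq:hess} to be the indicator of a vertex set $S$ gives
\begin{equation}
\sum_{j\in S,\,k\notin S}A_{jk}\cos(\theta_j-\theta_k)\ge0 .
\label{eq:cut}
\end{equation}

\begin{lemma}\label{lem:bridge}
If $\theta$ is semistable and the edge $jk$ lies on no cycle, then $z_j=z_k$, and $\theta$ remains a semistable equilibrium when the edge is deleted.
\end{lemma}
\begin{proof}
Let $S$ be the component of $j$ after the deletion. Summing the equilibrium equations over $S$ gives $\sin(\theta_k-\theta_j)=0$, and~\eqref{eq:cut} then gives $z_j=z_k$. So the edge exerts no force. Any $\xi$ can be shifted by a constant on $S$ to make $\xi_j=\xi_k$, without changing the other terms of~\eqref{eq:hess}. The sum of those terms is therefore nonnegative.
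\end{proof}

We use the following inequality, familiar from the study of the power method.~\cite{LYS} If $r\ge0$, $s>0$, $|\omega|=1$, and $r\omega=s+\zeta$, then
\begin{equation}
|\omega-1|\le2|\zeta|/s .
\label{eq:proj}
\end{equation}
Indeed, $s|\omega-1|\le|s-r|+|r\omega-s|\le2|\zeta|$.

\begin{lemma}\label{lem:order}
Suppose that $\eta=\|\Delta_A\|\le np/8$. Let $\theta$ be a semistable equilibrium whose order parameter $\rho=\frac1n\sum_jz_j$ is real and nonnegative, and put $g=z-\one$. Then every vertex $j$ with $\deg j>\eta$ satisfies
\[
|g_j|\le\frac{2|(\Delta_Ag)_j|}{\deg j-\eta}.
\]
\end{lemma}
\begin{proof}
We first bound $\rho$ as in Refs.~\onlinecite{LXB,KST}. Adding~\eqref{eq:hess} for $\xi=\operatorname{Re}z$ and $\xi=\operatorname{Im}z$ gives $\sum_{jk}\cos(\theta_j-\theta_k)\ge\sum_{jk}\cos^2(\theta_j-\theta_k)$. With $\tilde z_j=z_j^2$, this says that $z^*Az\ge\frac12(\one^\top A\one+\tilde z^*A\tilde z)$. The left side is at most $pn^2\rho^2+n\eta$ and the right side is at least $\frac12pn^2-n\eta$. Hence $\rho^2\ge\frac12-2\eta/(np)\ge\frac14$.

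By~\eqref{eq:local}, $r_jz_j=np\rho+(\Delta_Az)_j$, so~\eqref{eq:proj} yields $\|g\|\le4\eta\sqrt n/(np)$. Since $\|g\|^2=2n(1-\rho)$, we obtain
\[
np(1-\rho)\le8\eta^2/(np)\le\eta .
\]
Now expand $Az=A\one+pJg+\Delta_Ag$ to get
\[
r_jz_j=\deg j-np(1-\rho)+(\Delta_Ag)_j ,
\]
and apply~\eqref{eq:proj} with $s=\deg j-np(1-\rho)\ge\deg j-\eta$.
\end{proof}

\section{Handles and short cycles}\label{sec:handles}

Sokolov and Ermentrout~\cite{SE} observed that a long enough induced path without cut vertices supports a stable pattern, and they tested this numerically by attaching short paths to \ER graphs. The next lemma is a precise version of their observation. Its proof follows their electrical analogy.

\begin{lemma}\label{lem:handle}
A connected graph with a handle is not globally synchronizing.
\end{lemma}
\begin{proof}
Delete the four edges of a handle $xuvwy$. The vertices $x$ and $y$ remain in a common component $K$. Each of $u,v,w$ is disconnected from the other four vertices of the handle, since otherwise some cycle would use only part of the handle.

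Let $\psi(s)=\sin s$ for $|s|\le\pi/2$ and $\psi(s)=2s/\pi$ otherwise, and let $\Psi(s)=\int_0^s\psi$. Over real vectors $\theta$ indexed by $K$, minimize
\[
\sum_{jk\text{ in }K}\Psi(\theta_j-\theta_k)+4\Psi(\phi),\qquad \phi=\frac{2\pi-\theta_x+\theta_y}{4}.
\]
The function is coercive modulo constants, so it has a minimizer, and there
\begin{equation}
\sum_{k\in K}A_{jk}\psi(\theta_j-\theta_k)=\psi(\phi)\,(\one_{j=x}-\one_{j=y}),\quad j\in K.
\label{eq:flow}
\end{equation}
The minimizer is not constant, since then $\phi=\pi/2$ and~\eqref{eq:flow} fails at $x$. Multiplying~\eqref{eq:flow} by $\theta_j$ and summing gives
\[
\psi(\phi)(2\pi-4\phi)=\sum_{jk\text{ in }K}(\theta_j-\theta_k)\psi(\theta_j-\theta_k)>0,
\]
so $0<\phi<\pi/2$. If $jk$ is an edge of $K$ with $\theta_j>\theta_k$, sum~\eqref{eq:flow} over the set $\{l:\theta_l\ge\theta_j\}$. Every edge leaving this set contributes a positive amount, so $\psi(\theta_j-\theta_k)\le\psi(\phi)$. Thus all phase differences along edges of $K$ are at most $\phi$, and $\psi$ can be replaced by $\sin$ in~\eqref{eq:flow}.

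Give the components of $u$, $v$, and $w$ the constant phases $\theta_x+\phi$, $\theta_x+2\phi$, and $\theta_x+3\phi$. Since $\theta_x+4\phi=\theta_y+2\pi$, the result is an equilibrium of the original graph, and it is not in phase. Every edge has positive cosine, so $H$ is positive definite on $\one^\perp$. The rotations of this equilibrium therefore attract an open set.
\end{proof}

We also need to understand graphs with one short cycle. Results on attaching one network to another go back to Canale and Monz\'on,~\cite{CM} and a theorem of Wu~\cite{Wu} shows that the graphs in question have no spurious local minima. But a four-cycle has a degenerate semistable equilibrium, and we must check that its basin has measure zero.

\begin{lemma}\label{lem:unicyclic}
A connected graph with at most one cycle is globally synchronizing if and only if it has no handle, that is, no cycle of length five or more.
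\end{lemma}
\begin{proof}
If the cycle has length at least five, any four consecutive edges of it form a handle, and Lemma~\ref{lem:handle} applies. Otherwise, let $\theta$ be semistable. By Lemma~\ref{lem:bridge}, it is constant along each edge off the cycle and restricts to a semistable equilibrium of the cycle. This settles trees. On a triangle, $(r_j+1)z_j=z_1+z_2+z_3$ for each $j$, so $\theta$ is in phase. On a four-cycle, $r_1z_1=z_2+z_4=r_3z_3$ and $r_2z_2=z_1+z_3=r_4z_4$. If either sum is nonzero, then $\theta$ is in phase. If both vanish, then every $r_j$ is zero and the phases advance by quarter turns. Up to rotation there are two such states. Let $\theta^*$ be one of them.

Work modulo rotations, with the origin at $\theta^*$. Write the phase differences around the cycle as $\pi/2+s_i$, where $s_1+\dots+s_4=0$. Use as linear coordinates $\ell_1=(s_2+s_3)/2$, $\ell_2=(s_1+s_3)/2$, $\ell_3=(s_1+s_2)/2$, and the differences $b_e$ along the remaining edges. Then
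\[
\En-4=4\sin\ell_1\sin\ell_2\sin\ell_3+\sum_e(1-\cos b_e).
\]
Below, $\kappa$ and $C$ are positive constants that may change from line to line. The formula shows that $\|\nabla\En\|\ge\kappa|\En-4|^{2/3}$ near the origin. Along a nonconstant trajectory that stays near the origin and tends to it, we have $\En>4$ and $-\frac{d}{dt}(\En-4)^{1/3}\ge\kappa\|\dot\theta\|$. Hence
\begin{equation}
\|\theta-\theta^*\|^3\le C(\En-4).
\label{eq:loj}
\end{equation}

The kernel of $H$ is the three-dimensional space $N=\{b=0\}$, and $H$ is positive definite on $N^\perp$. By the reduction theorem (Chapter 5 of Ref.~\onlinecite{Shilnikov}), there is a $C^3$ local center manifold tangent to $N$, and a $C^1$ submersion from a neighborhood of the origin onto it that commutes with the flow and fixes the center manifold. Parametrize the center manifold by its orthogonal projection $c\in N$. Let $S$ be the set of $c\ne0$ whose trajectories stay in a small ball and tend to $0$. It suffices to show that $S$ has measure zero in $N$, because the basin of $\theta^*$ is then covered by countably many backward images of a null set.

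Let $f=4\ell_1\ell_2\ell_3$, regarded as a function on $N$. On the center manifold, $\En-4=f+O(\|c\|^4)$ and
\[
\dot c=-\nabla f+R,\qquad R=O(\|c\|^3),\quad DR=O(\|c\|^2).
\]
On $S$, inequality~\eqref{eq:loj} gives $f\ge\kappa\|c\|^3$, and Euler's identity then gives $\|\nabla f\|\ge\kappa\|c\|^2$. It follows that $\frac{d}{dt}f^{1/3}\le-\kappa\|c\|^2$. Consequently $\int_0^\infty\|c\|^2dt\le C$ and $\|c(t)\|\le C/t$, uniformly on $S$.

With $a_i=\nabla\ell_i/\ell_i$, the Cauchy--Schwarz inequality gives
\[
\frac{\operatorname{div}\nabla f}{f}=\Big\|\sum a_i\Big\|^2-\sum\|a_i\|^2\le\frac23\Big\|\sum a_i\Big\|^2=\frac{2\|\nabla f\|^2}{3f^2}.
\]
If $\mathcal J$ is the Jacobian determinant of the flow map $\Phi_t$, then along trajectories in $S$
\[
\frac{d}{dt}\log(\mathcal Jf^{-2/3})=-\operatorname{div}\nabla f+\frac{2\|\nabla f\|^2}{3f}+O(\|c\|^2),
\]
which is at least $-C\|c\|^2$. Therefore
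\[
\int_{\Phi_t(S)}f^{-2/3}\,dc\ge\kappa\int_Sf^{-2/3}\,dc\qquad\text{for all }t>0.
\]
The function $|\ell_1\ell_2\ell_3|^{-2/3}$ is locally integrable, and $\Phi_t(S)$ lies in a ball of radius $C/t$. So the left side tends to zero, and $S$ has measure zero.
\end{proof}

\section{Bounds on small clusters}\label{sec:clusters}

For a vertex set $T$, let $\partial T$ be the set of vertices outside $T$ with a neighbor in $T$. The next lemma shows that, with one exception, a cluster of up to three oscillators cannot stray far from its surroundings. The constant does not depend on the degrees.

\begin{lemma}\label{lem:cluster}
Let $T$ be a connected set of at most three vertices with $\partial T\ne\emptyset$. Suppose that $T$ is not an induced path of three vertices that all have degree two in $G$. Then every semistable equilibrium satisfies
\[
\max_{j\in T}|z_j-1|^2\le401\max_{k\in\partial T}|z_k-1|^2 .
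\]
\end{lemma}
\begin{proof}
Take phases in $(-\pi,\pi]$ and let $\alpha=\max_{k\in\partial T}|\theta_k|$. If $\alpha>1/10$, the right side exceeds $4\cdot401\sin^2(1/20)>4$, and there is nothing to prove. So let $\alpha\le1/10$, and consider the convex cone $\Sigma=\{re^{i\phi}:r\ge0,\ |\phi|\le\alpha\}$. We show that $z_j\in\Sigma$ for all $j\in T$. Let $a_j$ be the number of neighbors of $j$ in $\partial T$, and let $\sigma_j\in\Sigma$ be the sum of $z_k$ over them. We use the following remark: if $Z\notin\Sigma\cup(-\Sigma)$, then the numbers $\operatorname{Im}(z_k\bar Z)$ with $k\in\partial T$ are all nonzero and of the same sign.

{\bf Case 1: $T$ is a triangle.} Put $Z=\sum_{j\in T}z_j$, so that $(r_j+1)z_j=\sigma_j+Z$ for $j\in T$. If $Z\in\Sigma$, we are done. If $Z\notin\Sigma\cup(-\Sigma)$, the three numbers $\operatorname{Im}(z_j\bar Z)=\operatorname{Im}(\sigma_j\bar Z)/(r_j+1)$ are not all zero and no two have opposite signs. This is impossible, since they add up to zero.

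Suppose finally that $Z\in-\Sigma$ and $Z\ne0$. Since $|Z|\le3$ and $|\sigma_j|\le r_j+4$, we have
\[
|\sin\theta_j|\le\frac{(|\sigma_j|+|Z|)\sin\alpha}{r_j+1}\le7\sin\alpha<\frac1{\sqrt2}.
\]
Thus each phase in $T$ is at distance less than $\pi/4$ from $0$ or from $\pi$. The set $S$ of vertices of the second kind is nonempty because $\operatorname{Re}Z<0$. At least one edge leaves $S$, and every such edge has negative cosine. This contradicts~\eqref{eq:cut}.

{\bf Case 2: $T$ is a path.} An end of $T$ with no neighbor in $\partial T$ is a leaf of $G$. By Lemma~\ref{lem:bridge}, it has the same phase as its neighbor and can be deleted. We may therefore assume that each end of $T$ has a neighbor in $\partial T$. Choose $v\in T$ adjacent to all other vertices of $T$. Each of the at most two other vertices $u$ has $a_u\ge1$ and
\begin{equation}
r_uz_u=\sigma_u+z_v .
\label{eq:end}
\end{equation}
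By the hypothesis on $T$, either $a_v\ge1$ or $a_u\ge2$ for some $u$.

If $z_v\in\Sigma$, then~\eqref{eq:end} gives $z_u\in\Sigma$, and we are done. If $z_v\notin\Sigma\cup(-\Sigma)$, then $r_u\operatorname{Im}(z_u\bar z_v)=\operatorname{Im}(\sigma_u\bar z_v)$. By the remark, $\sin(\theta_k-\theta_v)$ is then nonzero and of the same sign for all neighbors $k$ of $v$, which is impossible at an equilibrium.

It remains to exclude $z_v\in-\Sigma$. In that case $\cos(\theta_k-\theta_v)\le-\cos2\alpha\le-0.98$ for every $k\in\partial T$. By~\eqref{eq:end},
\[
r_u\cos(\theta_u-\theta_v)=1+\operatorname{Re}(\sigma_u\bar z_v)\le1-0.98a_u .
\]
If $a_u\ge2$, then $r_u\le a_u+1$ gives $\cos(\theta_u-\theta_v)\le-0.32$. If $a_u=1$, then $r_u=|\sigma_u+z_v|\le2\sin\alpha$ and $1+\operatorname{Re}(\sigma_u\bar z_v)=r_u^2/2$. So $\cos(\theta_u-\theta_v)=r_u/2\le0.1$; when $r_u=0$, this holds because the row of $u$ in $H$ vanishes. Thus, in the sum~\eqref{eq:local} for $r_v$, at least one term is at most $-0.32$, and at most two terms are positive, each at most $0.1$. Hence $r_v<0$, a contradiction.
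\end{proof}

\section{Contraction argument}\label{sec:contraction}

We can now give a deterministic criterion that is both necessary and sufficient within its class of graphs.

\begin{theorem}\label{thm:det}
Let $G$ be a graph on $n$ vertices, let $B$ be a set of vertices, and let $0<\delta\le np$. Suppose that (i) every vertex outside $B$ has degree at least $\delta$, (ii) no connected subgraph on at most five vertices contains four vertices of $B$, (iii) no four-cycle has three vertices of degree two, and (iv) $\|\Delta_A\|\le\delta/125$. Then at most one component has more than three vertices, and every bare path is a handle. Moreover, all components are globally synchronizing if and only if $G$ has no bare path.
\end{theorem}
\begin{proof}
We may assume that $G$ has an edge $jk$. Testing $\Delta_A$ on $e_j-e_k$ gives $\|\Delta_A\|\ge1$, so $\delta\ge125$. Let $W$ be the complement of $B$. By (ii), the components of $G[B]$, which we call clusters, have at most three vertices, and every vertex has at most three neighbors in $B$.

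The graph $G[W]$ has at most one component. Indeed, if $S$ and $S'$ were two of them, then $\xi=\one_S/|S|-\one_{S'}/|S'|$ would satisfy
\[
\xi^\top\Delta_A\xi=\xi^\top A\xi\ge(\delta-3)\|\xi\|^2,
\]
contrary to (iv). So every component of $G$ that does not contain $W$ is a cluster, and it is globally synchronizing by Lemma~\ref{lem:unicyclic}. The three interior vertices of a bare path lie in $B$ by (i), so its ends lie in $W$ by (ii) and are joined in $G[W]$. Thus a bare path is a handle, and Lemma~\ref{lem:handle} shows that its component is not globally synchronizing.

Now suppose that $G$ has no bare path and that $W\ne\emptyset$. Take a semistable equilibrium of the component containing $W$. Rotate it so that $\sum z_j$ is real and nonnegative, and give all other components phase zero. Let $g=z-\one$, and let $g_W$ and $g_B$ be its restrictions. Lemma~\ref{lem:order} gives
\[
\|g_W\|\le\frac{2\|\Delta_A\|}{\delta-\|\Delta_A\|}\,\|g\|\le\frac{\|g\|}{62}.
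\]
By (iii) and the absence of bare paths, Lemma~\ref{lem:cluster} applies to every cluster $T$ with $\partial T\ne\emptyset$. On the other clusters $g=0$. Each cluster has at most three vertices, and each vertex of $W$ borders at most three clusters. Hence $\|g_B\|^2\le9\cdot401\,\|g_W\|^2$, and so $\|g\|\le61\|g_W\|$. The two bounds force $g=0$.
\end{proof}

\section{Global synchrony of the components of \ER graphs}\label{sec:ER}

Give each pair of vertices an independent label, uniform on $[0,n]$, and let $G_d$ consist of the pairs with label at most $d$. As the time $d$ increases, edges appear one by one in random order, and $G_d$ is distributed as $G(n,d/n)$ for $d\le n$. We use the classical fact~\cite{ER,Bollobas} that, for fixed $c>1$, with high probability $G_c$ has one component with $(\beta+o(1))n$ vertices, where $0<\beta<2(c-1)$, while the others have $O(\log n)$ vertices. Put
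\[
d_0=\tfrac13\log n+\tfrac76\log\log n,\qquad \mu(a)=na^4e^{-3a}.
\]
Note that $\mu(d_0)$ is of order $\sqrt{\log n}$. We treat the ranges $d\le1+\varepsilon$, $1+\varepsilon\le d\le d_0$, and $d\ge d_0$ in turn.

\subsection{The three stages of the process}

\begin{lemma}\label{lem:early}
Let $\varepsilon>0$ be small and fixed. With probability $1-O(\varepsilon)-o(1)$, for all $d\le1+\varepsilon$, every component of $G_d$ with more than one cycle has a handle.
\end{lemma}
\begin{proof}
The expected number of sets of $k\le e^{-18}n$ vertices that span at least $9k/8$ edges of $G_2$ is at most
\[
\sum_{k\le e^{-18}n}\Big(\frac{en}{k}\Big)^{k}\Big(\frac{ek}{n}\Big)^{9k/8}=o(1).
\]
With high probability the components of $G_{1+\varepsilon}$ have at most $3\varepsilon n\le e^{-18}n$ vertices. So we may assume that every connected subgraph of $G_{1+\varepsilon}$ with $k$ vertices has fewer than $9k/8$ edges.

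Consider a block (a maximal $2$-connected subgraph) of $G_d$ with $k$ vertices and $k+s$ edges, where $s\ge1$. It has at most $2s$ vertices of degree at least three, so it is a subdivision of a loopless multigraph with at most $3s$ edges. Since $k>8s$, it has more than $9s$ edges, and one of the subdivided edges has length at least four. Every cycle lies within a block, so this path contains a handle. A block that is a cycle of length at least five also contains a handle. Thus, in a component with no handle, every cycle has length at most four.

It remains to bound the probability that two such short cycles lie in one component of $G_{1+\varepsilon}$. They cannot share a vertex, as their union would have $k\le7$ vertices and at least $k+1$ edges. The expected number of vertex-disjoint pairs of short cycles is $O(1)$. Whether a given pair is joined by a path depends only on the other edges. That event has probability at most $16(3\varepsilon+o(1))$, because two given vertices are joined with probability at most $3\varepsilon+o(1)$.
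\end{proof}

\begin{lemma}\label{lem:middle}
Fix $0<\varepsilon<1$. With high probability, for all $1+\varepsilon\le d\le d_0$, the largest component of $G_d$ contains a bare path that is a handle, and every other component has at most one cycle.
\end{lemma}
\begin{proof}
The second claim follows from a standard gap argument.~\cite{Bollobas} Choose $h,\gamma>0$ so small that
\[
\nu=\sup_{a\ge1+\varepsilon}(a+h)e^{1-a(1-\gamma)}<1 .
\]
If a set of $k\le\gamma n$ vertices is a component at some time in $[a,a+h]$, then it has a spanning tree in $G_{a+h}$ and no outgoing edge in $G_a$. The expected number of such sets is at most
\[
\binom nk k^{k-2}\Big(\frac{a+h}{n}\Big)^{k-1}e^{-ak(1-\gamma)}\le n\nu^k .
\]
Requiring two more edges inside the set multiplies this bound by $k^4(a+h)^2/n^2$. Sum over $k$ and over $O(\log n)$ intervals covering $[1+\varepsilon,d_0]$. With high probability, throughout this range, every component with at most $\gamma n$ vertices has fewer than $\log^2n$ vertices and at most one cycle. At time $1+\varepsilon$ exactly one component is larger. A second large one cannot arise, since merging two small components gives at most $2\log^2n$ vertices.

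For the first claim, fix a set $U$ of $\lfloor\varepsilon n/3\rfloor$ vertices. Since $(1-\varepsilon/3)(1+\varepsilon)>1$, with high probability $G_{1+\varepsilon}-U$ has a component $K$ of linear size. Condition on the labels of all pairs disjoint from $U$. For $1+\varepsilon\le a\le d_0$, let $Y$ count the paths $xuvwy$ of $G_a$ with $x,y\in K$ and $u,v,w\in U$ for which the other $3n-10$ pairs meeting $\{u,v,w\}$ are absent from $G_{a+1}$. Such a path is a bare handle of the largest component at all times in $[a,a+1]$. We have $\EE Y\ge\kappa\mu(a)$ for some $\kappa=\kappa(\varepsilon)>0$.

Two different paths counted by $Y$ have disjoint interiors, because the interior is a component of $G_{a+1}[U]$ and determines the path. For disjoint interiors, the two events share only the nine pairs between the interiors, which both require to be absent. Hence $\EE Y^2\le\EE Y+(1+O(\log(n)/n))(\EE Y)^2$, and Chebyshev's inequality gives
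\[
\PP[Y=0]=O\big(1/\mu(a)+\log(n)/n\big).
\]
Sum this over $a=1+\varepsilon,2+\varepsilon,\dots$ up to $d_0$. Since $\mu(a+1)\le16e^{-3}\mu(a)<0.8\mu(a)$, the total is $O(1/\mu(d_0))+o(1)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:late}
Let $d_0\le d<n$, $p=d/n$, and $q=1-p$. Let $\delta=d/200$, and let $B$ be the set of vertices of degree less than $\delta$ in $G_d$. Except with probability
\begin{equation}
O\big(nd^4q^{3.8n}+d^4q^{3n-10}\big),
\label{eq:error}
\end{equation}
every graph $G$ with $G_d\subseteq G\subseteq G_{d+1}$ satisfies (i)--(iv) of Theorem~\ref{thm:det}.
\end{lemma}
\begin{proof}
Condition (i) is immediate. Since $e^d\le q^{-n}$, the probability that a vertex has fewer than $\delta$ neighbors in $G_d$ among $n-5$ given vertices is at most
\[
q^{n-5-\delta}\sum_{i\le\delta}\frac{d^i}{i!}\le q^{n-5-\delta}(200e)^\delta\le q^{0.95n}.
\]
If (ii) fails, then $G_{d+1}$ contains a tree on four or five vertices, four of which have fewer than $\delta$ neighbors in $G_d$ outside the tree. These requirements involve disjoint sets of pairs, so this has probability $O(nd^4q^{3.8n})$. If (iii) fails, then $G_{d+1}$ contains a four-cycle with three vertices that meet no other edge of $G_d$. This has probability $O(d^4q^{3n-10})$.

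For (iv), let $A_d$ be the adjacency matrix of $G_d$ and put $F_d=\|A_d-(d/n)J\|$. We claim that for fixed $\gamma>0$ and large $n$,
\begin{equation}
\PP[F_d>\gamma d]\le q^{4n},\qquad d_0\le d\le n.
\label{eq:tail}
\end{equation}
When $d\ge c_0\log n$ for a fixed $c_0>0$, we have $\|A_d-\EE A_d\|=O(\sqrt d)$ with probability at least $1-1/n$ (Theorem 5.2 of Ref.~\onlinecite{LR}). So the median of $F_d$ is $O(\sqrt d)$. As a function of the edge indicators, $F_d$ is convex and $\sqrt2$-Lipschitz. By Talagrand's inequality,~\cite{Talagrand} it exceeds its median by $t$ with probability at most $4e^{-t^2/8}$. If $q\ge1/n$, then $n\log(1/q)=o(d^2)$, and~\eqref{eq:tail} follows. If $q<1/n$, then $F_d\le\sqrt{2M}+2$, where $M$ is the number of missing edges. So $F_d>\gamma d$ requires $M\ge\gamma^2n^2/8$, which has probability at most $2^{n^2}q^{\gamma^2n^2/8}\le q^{4n}$.

Apply~\eqref{eq:tail} with $\gamma=10^{-5}$ at $d$ and at $d'=\min\{d+1,n\}$. The adjacency matrix $A$ of $G$ satisfies $0\le A-A_d\le A_{d'}-A_d$ entrywise. Hence, for large $n$,
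\[
\|A-pJ\|\le F_d+\|A_{d'}-A_d\|\le2F_d+F_{d'}+1\le\frac{\delta}{125}. \qedhere
\]
\end{proof}

\subsection{The hitting times}

Let $\tau_0$ be the first time at which $G_d$ has a cycle of length at least five. Let $\tau_1$ be the supremum of the times at which $G_d$ has a bare path.

\begin{theorem}\label{thm:process}
With high probability, the following hold simultaneously for all $d\in[0,n]$.

(a) A component of $G_d$ is globally synchronizing if and only if it has no handle.

(b) Some component of $G_d$ fails to be globally synchronizing if and only if $\tau_0\le d<\tau_1$.

Moreover, for each fixed $\varepsilon>0$, with high probability the largest component fails for all $1+\varepsilon\le d<\tau_1$.
\end{theorem}
\begin{proof}
Fix a small $\varepsilon>0$, and assume the conclusions of Lemmas~\ref{lem:early} and~\ref{lem:middle}. For $d\le d_0$, every component then has a handle or has at most one cycle, so (a) follows from Lemmas~\ref{lem:handle} and~\ref{lem:unicyclic}. For $d\le1+\varepsilon$ it follows that some component fails exactly when $d\ge\tau_0$. For $1+\varepsilon\le d\le d_0$ the largest component fails. In particular, $\tau_0\le1+\varepsilon$ and $\tau_1>d_0$.

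Next apply Lemma~\ref{lem:late} at $d=d_0,d_0+1,\dots$. Since $q^n\le e^{-d}$, the probabilities~\eqref{eq:error} add up to $o(1)$. So with high probability Theorem~\ref{thm:det} applies to $G_d$ for all $d\ge d_0$. If $G_d$ has a bare path, then the largest component has a handle and fails, while the others have at most three vertices. If it has none, all components are globally synchronizing, and by Lemma~\ref{lem:handle} none has a handle. This proves (a).

It remains to show that no new bare path is created after time $d_0$. A path can become bare only when the last of its four edges arrives. For a given path, that time has density $4t^3/n^4$, and the path is then bare with probability $(1-t/n)^{3n-10}$. So the expected number of bare paths created after $d_0$ is at most
\[
\frac{n^5}{2}\int_{d_0}^n\frac{4t^3}{n^4}\,e^{-(3-10/n)t}\,dt=O\Big(\frac{\mu(d_0)}{d_0}\Big)=o(1).
\]
Hence, with high probability, $G_d$ has a bare path for all $d_0\le d<\tau_1$. This gives (b) and the last assertion. We have proved (a) and (b) with probability $1-O(\varepsilon)-o(1)$. They do not involve $\varepsilon$, so we may let $\varepsilon\to0$.
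\end{proof}

\subsection{The probability of failure}

\begin{theorem}\label{thm:prob}
Fix $\varepsilon>0$, let $p=p(n)$ satisfy $(1+\varepsilon)/n\le p<1$, and put
\[
\lambda=\tfrac12n^5p^4(1-p)^{3n-10}.
\]
The probability that some component of $G(n,p)$ is not globally synchronizing is $(1+o(1))(1-e^{-\lambda})$. The same is true of the probability that the largest component is not globally synchronizing.
\end{theorem}
\begin{proof}
Write $d=np$ and $q=1-p$, so that $\lambda=\frac12nd^4q^{3n-10}$. By passing to subsequences, we may assume that $\lambda$ has a limit in $[0,\infty]$ and that either $d\le d_0$ for all $n$ or $d\ge d_0$ for all $n$. If $d\le d_0$, then $\lambda\sim\mu(d)/2\to\infty$, and Lemmas~\ref{lem:handle} and~\ref{lem:middle} give the result.

Suppose that $d\ge d_0$, and let $X$ be the number of bare paths. The bound~\eqref{eq:error} is both $o(1)$ and $o(\lambda)$. By Theorem~\ref{thm:det}, each of the two probabilities equals $\PP[X\ge1]+o(\min\{1,\lambda\})$.

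For fixed $r$, the factorial moment $\EE(X)_r$ is the expected number of ordered $r$-tuples of distinct bare paths. Tuples of vertex-disjoint paths contribute $(1+o(1))\lambda^rq^{-9r(r-1)/2}$. For any other tuple, the union of the paths has $t<r$ components. A bare path is determined by its interior, so the paths have at least $3t+1$ interior vertices in all. Since $nq^{3n}\le\min\{1,2\lambda\}$, these tuples contribute
\[
O\big(n^td^{4r}q^{(3t+1)n-O(1)}\big)=O\big(\lambda d^{4r}e^{-d/2}\big)=o(\lambda).
\]

If $\lambda\to0$, then $\lambda q^{-9}\to0$ as well; this is clear for $p\le1/2$, and for $p>1/2$ it follows from $\lambda q^{-9}\le n^5q^{3n-19}$. So $\EE X\sim\lambda$ and $\EE(X)_2=o(\lambda)$, which give $\PP[X\ge1]\sim\lambda$. If $\lambda$ does not tend to zero, then $d\le\log n$ eventually, so $q\to1$ and $\EE(X)_r\sim\lambda^r$. When the limit of $\lambda$ is finite, $X$ is asymptotically Poisson. When it is infinite, $\PP[X\ge1]\to1$ by Chebyshev's inequality.
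\end{proof}

\begin{cor}\label{cor:final}
Let $P$ be the probability that every component of $G(n,p)$ is globally synchronizing.

(a) If $p=c/n$ with $0<c\le1$ fixed, then $P\to\exp(-\sum_{k\ge5}c^k/(2k))$, which is zero for $c=1$.

(b) If $p$ is given by~\eqref{eq:window}, then $P\to\exp(-e^{-3c}/162)$.

(c) If $np-\log n\to\infty$ and $p<1$, then $G(n,p)$ is connected but not globally synchronizing with probability $(1+o(1))\lambda$. For $p=1/2$ this is $(32+o(1))n^5/8^n$.
\end{cor}
\begin{proof}
In (a), Theorem~\ref{thm:process} shows that $P$ differs by $o(1)$ from the probability that there is no cycle of length at least five. The numbers of cycles of fixed lengths $k$ converge jointly to independent Poisson variables with means $c^k/(2k)$.~\cite{Bollobas} For $c<1$ these means also bound the expected numbers of longer cycles, and for $c=1$ their sum diverges. In (b), we have $\lambda\to e^{-3c}/162$. In (c), we have $\lambda\to0$, and by the preceding proof it suffices to show that a disconnected graph with a bare path has probability $o(\lambda)$. Given that a particular path is bare, deleting its interior leaves a copy of $G(n-3,p)$. That graph is connected with high probability,~\cite{Bollobas} and when it is, so is the whole graph.
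\end{proof}

\section{Discussion}

We have determined which components of a random graph are globally synchronizing throughout its evolution. Connectivity turns out not to be the dynamical threshold. The giant component synchronizes at one third of the connectivity threshold, and the number three is the size of the smallest cluster that can hold a twist. The same chain of three oscillators accounts for almost all failures of synchrony among connected graphs, even dense ones.

Our estimates are asymptotic. We have not optimized the constant in Theorem~\ref{thm:det}, and we do not claim to improve the numerical thresholds of Ref.~\onlinecite{KST} at any particular $n$. Our results also do not measure the basins of the twisted states. Below the threshold, with what probability does a uniformly random initial condition fail to synchronize? Answering this would require following the trajectory while the bulk of the network is still incoherent, which an analysis of equilibria does not do.

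\end{document}
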